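# A short proof that critical Cesàro means on the sphere can diverge everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Fan and Zhang proved that there is an integrable function on $\mathbb S^n$, $n\ge2$, whose Cesàro means of the critical order $(n-1)/2$ diverge unboundedly almost everywhere. We give a short proof based on the formula for the Poisson kernel. It needs no asymptotics or pointwise estimates for Cesàro kernels and no maximal inequality. It also proves more: the divergence holds at every point, and in both directions.

## 1. Introduction

Let $\sigma$ be the normalized surface measure on $\mathbb S^n\subset\mathbb R^{n+1}$, and let $\operatorname{proj}_k$ be the projection onto the spherical harmonics of degree $k$. Put

$$
\lambda=\frac{n-1}{2},\qquad \alpha=\frac{n+1}{2},\qquad A_N=\binom{N+\lambda}{N}.
$$

The Cesàro means of the critical order $\lambda$ are

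$$
S_Nf=\sum_{k=0}^N\frac{A_{N-k}}{A_N}\operatorname{proj}_kf .
$$

**Theorem.** *Let $n\ge1$. There is a real-valued $f\in L^1(\mathbb S^n)$ such that*

$$
\limsup_{N\to\infty}S_Nf(x)=+\infty
\quad\text{and}\quad
\liminf_{N\to\infty}S_Nf(x)=-\infty
\qquad\text{for every }x\in\mathbb S^n .
$$

*These functions form a dense $G_\delta$ subset of real $L^1(\mathbb S^n)$.*

### Previous results

For $n=1$ the $S_Nf$ are the partial sums of the Fourier series. Kolmogorov constructed integrable functions for which they diverge almost everywhere, and later everywhere [7]. Almost everywhere divergence of Bochner–Riesz means at the critical order was proved for tori by Stein [10] and for compact semisimple Lie groups by Chen and Fan [3].

For $n\ge2$, the Cesàro means of an integrable function converge almost everywhere at every order above $\lambda$ (Bonami and Clerc [2]). Below $\lambda$ they can diverge almost everywhere (Meaney [9]). At the critical order, the best previous result I know is due to Chen, Fan and Zhang [4, Theorem 1], who completed a claim of Taibleson: there is $f\in L^1(\mathbb S^n)$ with $\limsup_N|S_Nf(x)|=\infty$ for almost every $x$. I know of no other proof of their theorem.

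### What is new

The proof in [4] runs through eleven lemmas. It splits the Cesàro kernel into three parts, using Szegő's expansion into a Jacobi polynomial and a series of higher-order kernels. The main part is treated by Jacobi asymptotics and Kronecker's theorem. The other parts are controlled by the Bonami–Clerc kernel estimates and the Hardy–Littlewood maximal theorem.

Here all of that kernel analysis is replaced by one power series identity and dominated convergence (Lemma 1). We never estimate an individual mean $S_N$. Instead we compute averages over $N$ exactly.

These averages also show that adding a nonnegative integrable function cannot spoil the lower bound. This lets us remove the exceptional set in a few lines. To my knowledge, divergence at every point is new for $n\ge2$. The case $n=1$ is proved along with the others and is not used as an input.

Several ingredients are borrowed.

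- Point masses at rationally independent distances come from Stein [10] and Kahane [5], and are used in [3, 4]. We choose them at random, as in [5, 3].
- Taking mean values against exponentials and testing against a Riesz product follows Bochner's argument for the torus ([1]; see [11, Ch. VII]).
- On the circle, treating the exceptional set with a second function appears in [6, Ch. II].
- The Baire category step is standard; see [8] for an almost everywhere version on the circle.

The proof is complete at the end of Section 3. Section 4 is a supplement on Riesz and Bochner–Riesz means.

## 2. Background

Let $d(x,y)\in[0,\pi]$ be the geodesic distance. We use three textbook facts about spherical harmonics [11, Ch. IV, §2].

1. Finite sums of spherical harmonics are dense in $L^1(\mathbb S^n)$.
2. The kernel $Z_k(x,y)$ of $\operatorname{proj}_k$ is real, symmetric and continuous, and $\|Z_k\|_\infty$ grows at most polynomially in $k$.
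3. With $\theta=d(x,y)$, the Poisson kernel is

$$
P_z(x,y):=\sum_{k\ge0}z^kZ_k(x,y)=\frac{1-z^2}{(1-ze^{i\theta})^{\alpha}\,(1-ze^{-i\theta})^{\alpha}} .
\tag{1}
$$

Formula (1) is usually stated for $z=r\in[0,1)$. It holds for $|z|<1$, with principal powers, because both sides are analytic there. For $0\le r<1$ the function $P_r(x,\cdot)$ is positive and has integral $1$. As $r\to1$, it tends to $0$ uniformly outside any neighbourhood of $x$.

For a finite real Borel measure $\nu$, define $\operatorname{proj}_k\nu$, $S_N\nu$ and $P_z\nu$ by integrating the corresponding kernels against $\nu$. These are continuous functions. We identify a function $f$ with the measure $f\,d\sigma$, and write

$$
S^*\nu(x)=\sup_{N\ge0}S_N\nu(x),
$$

with no absolute value.

## 3. Proof of the theorem

### Step 1. Averaging over $N$

For $0<r<1$ and a sequence $(u_N)$ of at most polynomial growth, set

$$
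M_r[u_N]=(1-r)^\alpha\sum_{N\ge0}A_Nr^Nu_N .
$$

Since $\sum_N A_Nz^N=(1-z)^{-\alpha}$, this is an average: the weights are positive and sum to $1$.

**Lemma 1.** *Let $\nu$ be a finite real measure and $x\in\mathbb S^n$. Then*

$$
M_r[S_N\nu(x)]=P_r\nu(x).
\tag{2}
$$

*For real $t\notin\pi\mathbb Z$ we have, as $r\to1$,*

$$
M_r[e^{iNt}]\to0,\qquad
M_r[e^{iNt}S_N\nu(x)]\to c(t)\,\nu\{y:x\cdot y=\cos t\},
\tag{3}
$$

*where $c(t)$ depends only on $t$ and $n$, and $|c(t)|\ge(2t)^{-n}$ for $0<t<\pi$.*

*Proof.* Put $z=re^{it}$. The sequence $A_NS_N\nu(x)$ is the convolution of the sequences $A_k$ and $\operatorname{proj}_k\nu(x)$. Multiplying power series therefore gives

$$
M_r[e^{iNt}]=\frac{(1-r)^\alpha}{(1-z)^\alpha},\qquad
M_r[e^{iNt}S_N\nu(x)]=\frac{(1-r)^\alpha}{(1-z)^\alpha}\,P_z\nu(x).
\tag{4}
$$

This proves (2), on taking $t=0$, and the first limit in (3).

Now let $t\notin\pi\mathbb Z$. The numbers $|1-ze^{\pm i\theta}|$ are the distances from $z$ to two conjugate points of the unit circle. Both are at least $1-r$, and one is at least $|\operatorname{Im}z|$. By (1),

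$$
(1-r)^\alpha|P_z(x,y)|\le 2\,(r|\sin t|)^{-\alpha}\qquad\text{for all }y.
$$

If $\cos\theta\ne\cos t$, neither distance tends to $0$, so $(1-r)^\alpha P_z(x,y)\to0$. If $\cos\theta=\cos t$, the numbers $1-ze^{\pm i\theta}$ are $1-r$ and $1-re^{2it}$, so $(1-r)^\alpha P_z(x,y)\to(1-e^{2it})^{-\lambda}$. Dominated convergence gives the second limit in (3), with

$$
c(t)=(1-e^{it})^{-\alpha}(1-e^{2it})^{-\lambda}.
$$

For $0<t<\pi$ both bases have modulus at most $2t$, and $\alpha+\lambda=n$. ∎

### Step 2. A lower bound from point masses

**Lemma 2.** *Let $\nu=\frac1m\sum_{j=1}^m\delta_{y_j}+g$, where $0\le g\in L^1(\mathbb S^n)$. Let $x\in\mathbb S^n$ and $\theta_j=d(x,y_j)$. If $\pi,\theta_1,\dots,\theta_m$ are linearly independent over $\mathbb Q$, then*

$$
S^*\nu(x)\ge\frac1m\sum_{j=1}^m(2\theta_j)^{-n}.
$$

*Proof.* We may assume $S^*\nu(x)<\infty$. The $\theta_j$ are distinct and lie in $(0,\pi)$. Put $\varphi_j=\arg c(\theta_j)$ and form the nonnegative Riesz product

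$$
Q_N=\prod_{j=1}^m\bigl(1+\cos(N\theta_j-\varphi_j)\bigr)
=1+\sum_{j=1}^m\operatorname{Re}\bigl(e^{-i\varphi_j}e^{iNθ_j}\bigr)+\sum_t b_te^{iNt}.
$$

The last sum runs over the finitely many $t=\sum_j\epsilon_j\theta_j$ with $\epsilon_j\in\{-1,0,1\}$ and at least two $\epsilon_j$ nonzero. The coefficients $b_t$ do not depend on $N$.

By independence, no such $t$ lies in $\pi\mathbb Z$ or is congruent to any $\pm\theta_j$ modulo $2\pi$. The set $\{y:x\cdot y=\cos t\}$ is always $\sigma$-null. Hence its $\nu$-measure is $0$ for these $t$, and is $1/m$ for $t=\theta_j$. Since $S_N\nu(x)$ is real, Lemma 1 gives, as $r\to1$,

$$
M_r[Q_N]=1+o(1),\qquad
M_r[Q_NS_N\nu(x)]=P_r\nu(x)+\frac1m\sum_{j=1}^m|c(\theta_j)|+o(1).
$$

Because $Q_N\ge0$, we also have

$$
M_r[Q_NS_N\nu(x)]\le S^*\nu(x)\,M_r[Q_N].
$$

Drop the term $P_r\nu(x)\ge0$, let $r\to1$, and use $|c(\theta_j)|\ge(2\theta_j)^{-n}$. ∎

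### Step 3. A measure whose means are large at every point

**Lemma 3.** *For every $L>0$ there is a positive measure $\nu$ of mass at most $2$ such that $S^*\nu(x)\ge L$ for all $x\in\mathbb S^n$.*

*Proof.* Choose $x,y_1,y_2,\dots$ independently with law $\sigma$. By rotation invariance, the distances $\theta_j=d(x,y_j)$ are independent, with common density proportional to $\sin^{n-1}\theta$ on $(0,\pi)$. Each of the countably many nontrivial rational relations among $\pi,\theta_1,\theta_2,\dots$ therefore has probability $0$. Also

$$
\int_0^\pi\theta^{-n}\sin^{n-1}\theta\,d\theta=\infty .
$$

So the law of large numbers, applied to truncations, shows that $\frac1m\sum_{j\le m}(2\theta_j)^{-n}\to\infty$ almost surely. For large $m$, the condition

$$
\pi,\theta_1,\dots,\theta_m\text{ are linearly independent over }\mathbb Q
\quad\text{and}\quad
\frac1m\sum_{j=1}^m(2\theta_j)^{-n}\ge L
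\tag{5}
$$

thus fails with probability less than $1/L$.

By Fubini's theorem we can fix $y_1,\dots,y_m$ so that the set of $x$ for which (5) fails has measure less than $1/L$. Enclose this set in an open set $U$ with $\sigma(U)<1/L$, and put

$$
\nu=\frac1m\sum_{j=1}^m\delta_{y_j}+L\,\mathbf 1_U .
$$

Its mass is at most $2$. If $x\notin U$, Lemma 2 gives $S^*\nu(x)\ge L$. If $x\in U$, then (2) gives

$$
S^*\nu(x)\ge P_r\nu(x)\ge L\int_UP_r(x,y)\,d\sigma(y)\longrightarrow L\qquad(r\to1).\qquad ∎
$$

### Step 4. From measures to functions

We work in real $L^1(\mathbb S^n)$. For $L=1,2,\dots$ let

$$
G_L=\{f:\ S^*f(x)>L\text{ for all }x\in\mathbb S^n\}.
$$

Suppose a finite real measure $\mu$ satisfies $S^*\mu>L$ everywhere. The open sets $\{S_N\mu>L\}$ cover the sphere, so by compactness there is $K$ with

$$
\min_{x}\ \max_{N\le K}S_N\mu(x)>L .
\tag{6}
$$

This inequality survives any sufficiently small uniform perturbation of $\operatorname{proj}_0\mu,\dots,\operatorname{proj}_K\mu$. Each $\operatorname{proj}_k$ is bounded from $L^1$ to $C(\mathbb S^n)$, so $G_L$ is open.

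To see that $G_L$ is dense, let $p$ be a real finite sum of spherical harmonics and let $\varepsilon>0$. Since $0\le A_{N-k}/A_N\le1$, we have

$$
|S_Np|\le C_p:=\sum_k\|\operatorname{proj}_kp\|_\infty\qquad\text{for all }N.
$$

Lemma 3 gives a positive measure $\nu$ of mass at most $2$ with $S^*\nu>(L+C_p)/\varepsilon$ everywhere. Then $\mu=p+\varepsilon\nu$ has $S^*\mu>L$ everywhere, and so satisfies (6) for some $K$.

Put $f_r=p+\varepsilon P_r\nu$. Then $\|f_r-p\|_1\le2\varepsilon$. For each $k$,

$$
\operatorname{proj}_kf_r=\operatorname{proj}_kp+\varepsilon r^k\operatorname{proj}_k\nu\longrightarrow\operatorname{proj}_k\mu
$$

uniformly as $r\to1$. Hence $f_r\in G_L$ for $r$ close to $1$, and $G_L$ is dense.

By Baire's theorem, $\bigcap_L\bigl(G_L\cap(-G_L)\bigr)$ is a dense $G_\delta$. It consists exactly of those $f$ with $\sup_NS_Nf(x)=+\infty$ and $\inf_NS_Nf(x)=-\infty$ at every $x$. Each $S_Nf(x)$ is finite, so the theorem follows. ∎

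## 4. Supplement: Riesz and Bochner–Riesz means

Let $n\ge2$ and $\Lambda_k=k(k+n-1)$. For $R>0$, the critical Riesz and Bochner–Riesz means are

$$
T_Rf=\sum_k\Bigl(1-\frac kR\Bigr)_+^{\lambda}\operatorname{proj}_kf,\qquad
B_Rf=\sum_k\Bigl(1-\frac{\Lambda_k}{R^2}\Bigr)_+^{\lambda}\operatorname{proj}_kf .
$$

In [4], almost everywhere divergence of these means is deduced from the Cesàro case using two theorems of Ingham and further kernel estimates. Neither is needed here.

**Proposition.** *The theorem holds with $T_R$ or $B_R$, as $R\to\infty$, in place of $S_N$.*

*Proof for $T_R$.* Write $r=e^{-h}$ and use the averages

$$
M_r[u_R]=\frac{h^\alpha}{\Gamma(\alpha)}\int_0^\infty u_R\,R^\lambda e^{-hR}\,dR .
$$

For $\operatorname{Re}s>0$ we have $\int_0^\infty(R-k)_+^\lambda e^{-sR}\,dR=\Gamma(\alpha)s^{-\alpha}e^{-sk}$. Taking $s=h-it$, so that $e^{-s}=z$, we obtain the analogue of (4):

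$$
M_r[e^{iRt}]=\frac{h^\alpha}{(h-it)^\alpha},\qquad
M_r[e^{iRt}T_R\nu(x)]=\frac{h^\alpha}{(h-it)^\alpha}\,P_z\nu(x).
$$

Since $h/(1-r)\to1$, Lemma 1 holds for $T_R$ with $c(t)=(-it)^{-\alpha}(1-e^{2it})^{-\lambda}$.

Steps 2–4 used only two further properties of the means: the coefficients lie in $[0,1]$, and a bounded range of indices involves only finitely many $k$. Both hold for $T_R$. Those steps therefore apply unchanged, with the maximum in (6) taken over a finite set of values of $R$.

*Proof for $B_R$.* We show that each $T_R$ is an average of the operators $B_{R'}$.

The function $\psi(w)=1-\sqrt{1-w}$ has nonnegative Taylor coefficients, and $\psi(w)^\lambda=w^\lambda(2-\psi(w))^{-\lambda}$. So on $[0,1)$, $\psi(w)^\lambda$ is $w^\lambda$ times a power series with nonnegative coefficients.

Fix $R$ and put $\rho=R(R+2\lambda)$. For $0\le k\le R$, the number $w=(\rho-\Lambda_k)/(R+\lambda)^2$ lies in $[0,1)$ and satisfies $\psi(w)=(R-k)/(R+\lambda)$. Hence there are $a_\ell\ge0$, independent of $k$, with

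$$
\Bigl(1-\frac kR\Bigr)_+^\lambda=\sum_{\ell\ge0}a_\ell\Bigl(1-\frac{\Lambda_k}{\rho}\Bigr)_+^{\lambda+\ell}\qquad(k\ge0),
$$

both sides being zero for $k\ge R$. Taking $k=0$ shows that $\sum_\ell a_\ell=1$. For $\ell\ge1$, the beta integral gives

$$
\Bigl(1-\frac{\Lambda_k}{\rho}\Bigr)_+^{\lambda+\ell}
=\int_0^1\Bigl(1-\frac{\Lambda_k}{\rho u}\Bigr)_+^{\lambda}\,
\frac{u^\lambda(1-u)^{\ell-1}}{\mathrm B(\lambda+1,\ell)}\,du .
$$

Thus $T_R$ is an average of the $B_{R'}$, $0<R'\le\sqrt\rho$, with respect to a probability measure. For real $f$ and every $x$, it follows that

$$
\sup_RB_Rf(x)\ge\sup_RT_Rf(x),\qquad \inf_RB_Rf(x)\le\inf_RT_Rf(x).
$$

Since $B_Rf(x)$ is bounded on bounded ranges of $R$, every $f$ that works for $T_R$ also works for $B_R$. The set of functions that work for $B_R$ is therefore dense, and it is a $G_\delta$ by the openness argument of Step 4. ∎
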